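\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\Util}{\mathrm{Util}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Ulow}{\underline U}
\newcommand{\one}{\mathbf 1}

\title{Generalized Principal-Agent Problem with an Unknown Learning Agent}
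\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Chen showed that, in a generalized principal-agent problem repeated $T$ times, the principal can come within $O(\sqrt{R/T})$ of the Stackelberg value against every agent with contextual regret $R$. Their principal knows both the agent's utility function and $R$, and their problem must be non-degenerate. We show that either piece of knowledge suffices by itself. We also drop non-degeneracy, taking as benchmark the pessimistic Stackelberg value, which equals the usual one under their assumptions.
(1) If the principal's decision and constraint sets are polytopes, as in Stackelberg games, bounded contracts and Bayesian persuasion, she attains the rate $\sqrt{R/T}$ without knowing the agent's utility. She uses a finite signal set that does not depend on $T$, and no additional payments.
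(2) If she knows the agent's utility, she attains this rate on arbitrary compact convex sets without knowing $R$.
(3) She cannot dispense with both. In (1), the polytope assumption, a large signal set, and a constant exponential in the dimension are also necessary.
\end{abstract}

\section{Introduction}

In Stackelberg games, contract design and Bayesian persuasion, the principal's optimal strategy is tailored to the agent's preferences. She offers just enough to make the desired action optimal, and earns the Stackelberg value $U^*$. This calls for an agent who optimizes exactly and for a principal who knows what he optimizes.

The first requirement can be replaced by learning. \citet{DSS} showed that a leader can approach $U^*$ against every no-regret follower. \citet{LC} extended this to generalized principal-agent problems and found the optimal rate: against contextual regret $R$ in $T$ rounds, the principal can guarantee $U^*-O(\sqrt{R/T})$. Their principal computes the optimal strategy from the agent's utility function and adds a safety margin computed from $R$. They assume that the agent has no weakly dominated action and that the principal's constraint set is interior to her decision space.

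The second requirement has been harder to remove. A learner's action reflects the whole history, so it does not answer a query about the current decision. \citet{ZMM} proved that no strategy approaches $U^*$ against all no-regret learners with unknown payoffs. The known positive results for general games restrict the learner's algorithm, take exponentially many rounds in the number of simulated queries \citep{BSV}, or add action-contingent payments to the game \citep{ZLCS,YB}.

This leaves three questions. (1) Does the guarantee of Lin and Chen survive, at the same rate, when the agent's utility is unknown? (2) Does it survive when the regret is unknown, or when the problem is degenerate? (3) What does the principal's ignorance cost?

\paragraph{Our contributions.}
We use the model and the regret condition of \citet{LC}, and let the principal choose the signal set. Write $\Ulow$ for the Stackelberg value with ties broken against the principal. It equals $U^*$ under the assumptions of Lin and Chen. Our main result answers question (1).

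\medskip\noindent\textbf{Result 1} (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).
\emph{Suppose the principal's decision and constraint sets are polytopes. There are a finite signal set, independent of $T$, and a strategy, independent of the agent's utility, that earn at least $\Ulow-O(\sqrt{R/T})$ against every agent with contextual regret at most $R$. No non-degeneracy assumption is needed.}
\medskip

In the timing of Lin and Chen, the principal sees the agent's mixed strategy before she moves, and Result 1 holds for every $R>0$. If she sees only his past actions, it holds for every $R\ge\sqrt T$. For standard learning algorithms the loss is $O(T^{-1/4})$ in both cases. The constant is explicit. It depends on an inducibility gap, which the principal need not know, and on a number $N$ that counts the vertices of best-response regions. The next result answers question (2).

\medskip\noindent\textbf{Result 2} (Theorem~\ref{thm:known}).
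\emph{Suppose the principal knows the agent's utility. For arbitrary compact convex decision and constraint sets, one strategy earns $\Ulow-O(\sqrt{R/T}+1/T)$ for all $R$ simultaneously. It uses at most as many signals as the agent has actions.}
\medskip

One would like to have both results at once, with few signals and a polynomial constant. Each of these wishes fails, which answers question (3).

\medskip\noindent\textbf{Result 3} (Proposition~\ref{prop:tradeoff}).
\emph{Let the decision space be the $n$-dimensional cube and let the agent's utility be unknown. A strategy that loses $\ell$ against one zero-regret agent loses $\Omega(\min\{1,n2^nR/(\ell T)\})$ against some agent with regret $R$. So the principal cannot adapt to $R$, and the bound of Result 1 is optimal here up to a factor $O(\sqrt n)$.}

\medskip\noindent\textbf{Result 4} (Proposition~\ref{prop:signals}).
\emph{The guarantee of Result 1 needs at least as many signals as the decision space has extreme points. In particular, one finite signal set serves all unconstrained problems on a given decision space if and only if that space is a polytope.}

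\paragraph{Some intuitions.}
Result 1 does not estimate the agent's utility. It rests on two ideas.

The first is a kind of revelation principle. The principal runs a perceptron to predict the agent's action, and each signal she sends announces the prediction. The perceptron's weights form a utility function $m$, which we regard as the agent's \emph{report}. Individual predictions may be wrong, but the errors cancel in every linear statistic of the play. In effect, the agent reports a utility function in each round and then best responds according to it. He may lie. His regret bound says only that, \emph{on average over the rounds in which a given signal is sent}, the predicted action is nearly optimal for his true utility.

The second idea is an audit that needs only such averages. Usually the principal plays optimally against the report. With probability $\theta$ she instead plays a vertex of one of the reported best-response regions, and sends a signal that names the vertex and the combinatorial type of the report. Average each vertex over all reports of one type. By Brouwer's theorem, the regions spanned by the averaged vertices still cover the decision space. So one of them contains a nearly optimal decision at which the agent has a strict preference. Either that region carries the wrong action, and the agent has regret, or it carries the right action, and the reports were good for the principal on average. Auditing costs $O(\theta)$ and lying costs $O(R/(\theta T))$. Balancing the two gives the square root.

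\paragraph{Structure of the paper.}
Section~\ref{sec:model} gives the model. Section~\ref{sec:reduction} reduces learning to reporting, and Section~\ref{sec:audit} constructs the audit and proves Result 1. Section~\ref{sec:known} proves Result 2, and Section~\ref{sec:limits} proves Results 3 and 4. Section~\ref{sec:applications} gives applications, and Section~\ref{sec:discussion} lists what remains open.

\subsection{Related Works}

Play against a learner with known utility has been studied in bimatrix games \citep{DSS}, Bayesian games \citep{MMSS} and contract design \citep{Contract}; see the survey of \citet{Hartline}. The closest work is \citet{LC}, whose Result 1 we strengthen. Like them, and like \citet{DSS} and \citet{Gan}, we mix an optimal strategy with one that gives strict incentives. In our main theorem this mixture appears only in the analysis.

With unknown utility, \citet{Letchford} and \citet{Peng} learn an optimal commitment from best-response queries. \citet{BSV} simulate $Q$ such queries against an anytime no-regret learner in a number of rounds exponential in $Q$. Faster or quantitative results assume no-adaptive-regret learners \citep{BSV}, adaptively calibrated learners \citep{HPY}, particular update rules \citep{ZMM}, outside advice \citep{Handina}, or the special structure of cake cutting \citep{Branzei}. Result 1 is consistent with the impossibility theorem of \citet{ZMM}, because our principal knows a regret bound. Result 3 makes that theorem quantitative and extends it to principals with signals. Our lower bounds borrow from \citet{BSV} and \citet{ZMM} the device of a learner who imitates another type and later switches to a standard algorithm.

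\citet{ZLCS} and \citet{YB} steer one or several contextual no-regret agents with unknown utilities at rate about $T^{-1/4}$. They use signals to separate the agents' histories, and they rely on action-contingent payments to move the agents' incentives. We treat one agent, and the principal can act only within the given game. To our knowledge, Result 1 is the first guarantee of the optimal rate in that setting.

\citet{Camara} and \citet{Collina} use forecasts of the \emph{state} against no-regret agents of known utility. We forecast the agent's \emph{action}. The norm estimate in Section~\ref{sec:reduction} is the standard one for the perceptron \citep{Novikoff} and for approachability \citep{Blackwell}. Its use to make forecast errors cancel is the idea of defensive forecasting \citep{VTS}. Lemma~\ref{lem:onto} is a classical consequence of Brouwer's theorem.

\section{Generalized Principal-Agent Problem with an Unknown Agent}\label{sec:model}

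\subsection{Generalized Principal-Agent Problem}

The principal has a compact convex decision space $\X$ of finite dimension, and a nonempty compact convex constraint set $\C\subseteq\X$. The agent has a finite action set $A$ with $|A|\ge2$. The utilities $u$ of the principal and $v$ of the agent map $\X\times A$ to $[-1,1]$ and are affine in $x$. A \emph{strategy} $\pi$ with signal set $S$ is a finitely supported distribution of pairs $(x,s)\in\X\times S$ with $\E[x]\in\C$. The problem is \emph{unconstrained} if $\C=\X$.

Lin and Chen write a strategy as $\{(\pi_s,x_s)\}_{s\in S}$, with one decision per signal. Any strategy takes this form after averaging the decisions that share a signal, and doing so affects none of our proofs. Let $\BR_w(x)=\arg\max_a w(x,a)$ for a utility function $w$. The optimistic and pessimistic Stackelberg values are
\[
U^*=\sup_\pi\sum_s\pi_s\max_{a\in\BR_v(x_s)}u(x_s,a),
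\qquad
\Ulow=\sup_\pi\sum_s\pi_s\min_{a\in\BR_v(x_s)}u(x_s,a),
\]
where $\pi$ may have any finite number of signals.

\paragraph{Coordinates.}
Let $D=\dim\X+1$. Place $\X$ in a hyperplane of $\reals^D$ that misses the origin, so that utilities extend to linear functions. As basis, take $D$ points of $\X$ with the largest absolute determinant (a barycentric spanner, \citealp{AK}). By Cramer's rule every $x\in\X$ has coordinates in $[-1,1]$. A utility function is now a matrix in $\reals^{D\times A}$, and the entries of $u$ and $v$ lie in $[-1,1]$. In Euclidean and Frobenius norms,
\begin{equation}\label{eq:norms}
\|x\|\le\sqrt D\quad(x\in\X),\qquad \|u\|,\ \|v\|\le\sqrt{D|A|}.
\end{equation}
For $\xi\in\reals^D$, the \emph{suboptimality} of action $a$ is
\[
r(\xi,a)=\max_{a'\in A}v(\xi,a')-v(\xi,a).
\]
It is nonnegative, convex and positively homogeneous in $\xi$.

\paragraph{Plans.}
Put $k=1$ in the unconstrained case and $k=|A|$ otherwise. A \emph{plan} is a tuple $z=(z_1,\dots,z_k)$ with $z_j=\pi_jx_j$, where $(\pi_j)_j$ is a probability vector, $x_j\in\X$, and $\sum_jz_j\in\C$. To \emph{execute} $z$ is to draw the component $j$ with probability $\pi_j$ and make the decision $x_j$. The set $\Z$ of plans is compact and convex. It is a polytope if $\X$ and $\C$ are, and it equals $\X$ in the unconstrained case. For a \emph{response} $\alpha\in A^k$, let
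\[
U(z,\alpha)=\sum_ju(z_j,\alpha_j)\in[-1,1],\qquad r(z,\alpha)=\sum_jr(z_j,\alpha_j).
\]

\subsection{Learning Agent}

In each round $t=1,\dots,T$, the agent chooses $\rho^t:S\to\Delta(A)$, and the principal chooses a strategy $\pi^t$. Then $(x^t,s^t)\sim\pi^t$ and $a^t\sim\rho^t(s^t)$ are drawn. The principal's payoff is $\Util=\frac1T\E\sum_tu(x^t,a^t)$.

\begin{definition}[\citealp{LC}]\label{def:regret}
The agent has \emph{contextual regret at most $R$} if, for every $\psi:S\to A$,
\[
\E\sum_{t=1}^T\big(v(x^t,\psi(s^t))-v(x^t,a^t)\big)\le R.
\]
He has \emph{contextual swap regret at most $R$} if the same holds for deviations $\psi(s^t,a^t)$.
\end{definition}

The bound concerns only the final round and holds only in expectation. Our guarantees need it only against the strategy that the principal actually uses. We assume nothing else about the agent's algorithm or feedback.

The principal knows $\X,\C,A,u$ and $T$, and sees the agent's past actions. We call this \emph{action feedback}. Under \emph{strategy feedback}, which is the timing of Lin and Chen, she also sees $\rho^t$ before choosing $\pi^t$.

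\subsection{Inducible Values}

The following notion replaces the non-degeneracy assumptions.

\begin{definition}\label{def:inducible}
Let $0<g\le2$. A number $W$ is \emph{$g$-inducible} if there are plans $z^*$ and $y$, actions $b_j$, and sets $I_j\subseteq A$ containing $b_j$, such that
\begin{itemize}
\item[(i)] $b_j\in\BR_v(z^*_j)\cap\BR_v(y_j)$ for every $j$;
\item[(ii)] $r(y_j,a)\ge g$ for every $j$ and every $a\notin I_j$;
\item[(iii)] $F(z^*)\ge W$, where $F(z)=\sum_j\min_{a\in I_j}u(z_j,a)$.
\end{itemize}
\end{definition}

For $\gamma\in[0,1]$ let $z(\gamma)=(1-\gamma)z^*+\gamma y$. The function $F$ is concave with values in $[-1,1]$, so $W\le1$ and
\begin{equation}\label{eq:margin}
b_j\in\BR_v(z_j(\gamma)),\qquad
r(z_j(\gamma),a)\ge\gamma g\ \ (a\notin I_j),\qquad
F(z(\gamma))\ge W-2\gamma.
\end{equation}
Letting $\gamma\downarrow0$ shows that every inducible value is at most $\Ulow$.

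Lin and Chen assume that no action is weakly dominated. They show that this yields a \emph{gap} $G>0$: every action beats all the others by $G$ at some decision. In constrained problems they also assume that the distance $\dist$ from $\C$ to the relative boundary of $\X$ is positive. Let $\diam$ be the diameter of $\X$ in the same norm.

\begin{lemma}\label{lem:inducible}
\begin{itemize}
\item[(a)] In every problem, $\Ulow$ is $g$-inducible for some $g>0$.
\item[(b)] Under the assumptions of Lin and Chen, $\Ulow=U^*$. This value is $g$-inducible with $g=G$ in the unconstrained case, and with $g=\frac{G}{|A|}\cdot\frac{\dist}{\dist+\diam}$ in the constrained case.
\end{itemize}
\end{lemma}

See Appendix~\ref{app:inducible} for the proof. In degenerate problems $\Ulow$ is the natural benchmark: a principal with action feedback cannot guarantee more, even against agents with zero regret \citep[Proposition 3.3]{LC}.

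\section{Reduction from Learning to Reported Utilities}\label{sec:reduction}

This section holds for all compact convex $\X$ and $\C$. Fix a finite signal set $S$ and a map $\phi:S\to A$. We call $\phi(s)$ the \emph{forecast} carried by $s$, and we call any matrix $m\in\reals^{D\times A}$ a \emph{report}.

\begin{definition}
A \emph{direct rule} $\sigma$ assigns to each report $m$ a strategy $\sigma(m)$ such that $\phi(s)\in\BR_m(x)$ for every pair $(x,s)$ in its support.\footnote{Rules are taken to be Borel measurable. The rule in Section~\ref{sec:audit} is, if all ties are broken lexicographically.}
\end{definition}

For the rest of the paper, let
\[
\Delta=\begin{cases}
D\sqrt{2|A|T}&\text{under action feedback,}\\
\text{any prescribed positive number}&\text{under strategy feedback.}
\end{cases}
\]

\begin{theorem}\label{thm:reduction}
For every direct rule $\sigma$, the principal can choose reports $m^t$, without using $v$, so that playing $\pi^t=\sigma(m^t)$ has the following effect. Let $Z_s=\E\sum_t\one[s^t=s]\,x^t$. Against every agent with contextual regret at most $R$,
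\begin{align}
\sum_{s\in S}r(Z_s,\phi(s))&\le R+\Delta,\label{eq:truth}\\
\E\sum_tu(x^t,a^t)&\ge\E\sum_tu(x^t,\phi(s^t))-\Delta.\label{eq:obey}
\end{align}
\end{theorem}

\begin{proof}
Let $e_a\in\reals^A$ be the unit vectors. Define the error matrix $H^t=x^t(e_{a^t}-e_{\phi(s^t)})^\top$, and let $M=\sum_tH^t$. For every utility function $w$,
\[
\langle w,H^t\rangle=w(x^t,a^t)-w(x^t,\phi(s^t)).
\]
Since the rule is direct, $\langle m^t,H^t\rangle\le0$, whatever the agent does. Also $\|H^t\|^2\le2D$ by \eqref{eq:norms}. We choose the reports so that
\begin{equation}\label{eq:M}
\|\E M\|\le\Delta/\sqrt{D|A|}.
\end{equation}

Under action feedback, take $m^1=0$ and $m^{t+1}=m^t+H^t$. Then $\|m^{t+1}\|^2\le\|m^t\|^2+2D$. So $\|M\|\le\sqrt{2DT}$ on every path, which gives \eqref{eq:M}.

Under strategy feedback, the principal simulates this recursion within each round. Let $H(m)$ be the expected error matrix when $\sigma(m)$ is played against $\rho^t$. It satisfies $\langle m,H(m)\rangle\le0$ and $\|H(m)\|^2\le2D$. Put $m_1=0$ and $m_{i+1}=m_i+H(m_i)$. As before, $\|\sum_{i\le K}H(m_i)\|\le\sqrt{2DK}$. She draws $m^t$ uniformly from $m_1,\dots,m_K$. Then $\|\E H^t\|\le\sqrt{2D/K}$, and \eqref{eq:M} holds for large $K$.

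By \eqref{eq:norms} and \eqref{eq:M}, both $\langle u,\E M\rangle$ and $\langle v,\E M\rangle$ lie in $[-\Delta,\Delta]$. The first fact gives \eqref{eq:obey}. For \eqref{eq:truth}, choose $\psi(s)\in\BR_v(Z_s)$. This is a deterministic deviation, because $Z_s$ is an expectation. By linearity,
\begin{align*}
\sum_sr(Z_s,\phi(s))
&=\E\sum_t\big(v(x^t,\psi(s^t))-v(x^t,\phi(s^t))\big)\\
&=\E\sum_t\big(v(x^t,\psi(s^t))-v(x^t,a^t)\big)+\langle v,\E M\rangle\ \le\ R+\Delta.\qedhere
\end{align*}
\end{proof}

The reports need not converge or resemble $v$. It remains to find a direct rule for which \eqref{eq:truth} alone forces a high forecast payoff.

\section{Generalized Principal-Agent Problems with Audited Reports}\label{sec:audit}

\paragraph{Assumptions and notations.}
In this section $\X$ and $\C$ are polytopes, and hence so is $\Z$. For a report $m$ and a response $\alpha$, define the \emph{cell}
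\[
P_\alpha(m)=\{z\in\Z:\alpha_j\in\BR_m(z_j)\text{ for all }j\}.
\]
Let
\[
U^*(m)=\max\{U(z,\alpha):\alpha\in A^k,\ z\in P_\alpha(m)\},
\qquad
N=\max_m\sum_{\alpha\in A^k}\#\{\text{vertices of }P_\alpha(m)\}.
\]
If $\Z$ has dimension $q$ and $f$ facets, each cell is described by $f+k(|A|-1)$ inequalities. Therefore
\begin{equation}\label{eq:N}
N\le|A|^k\binom{f+k(|A|-1)}{q}.
\end{equation}

\paragraph{Main results.}

\begin{theorem}\label{thm:main}
Let $\X$ and $\C$ be polytopes. There is a finite signal set $S$, depending only on $\X$, $\C$ and $A$, with the following property. For every $T$ and every $\theta\in(0,1]$, the principal has a strategy that does not depend on $v$ and guarantees
\[
\Util\ \ge\ W-2\theta-\frac{2N}{g\,\theta}\cdot\frac{R+\Delta}{T}-\frac\Delta T
\]
for every utility $v$, every value $W$ that is $g$-inducible under $v$, every $R$, and every agent with contextual regret at most $R$.
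\end{theorem}

\begin{corollary}\label{cor:main}
Let $\Ulow$ be $g$-inducible, and let $\eps=\sqrt{N(R+\Delta)/T}$. A principal who knows only $R$ about the agent can guarantee $\Ulow-(3+2/g)\eps$. If she also knows $g$, she can guarantee $\Ulow-6\eps/\sqrt g$.
\end{corollary}

\begin{proof}
Take $\theta=\eps$ or $\theta=\eps/\sqrt g$, respectively, and use $\Delta/T\le\eps^2$ and $g\le2$. If this $\theta$ exceeds $1$, the claim is trivial because the loss is at most $2$.
\end{proof}

\subsection{The Audit}

Fix a report $m$. Its cells cover $\Z$. Two cells $P_\alpha(m)$ and $P_{\alpha'}(m)$ meet in a common face, namely the set in either cell on which $\sum_jm(z_j,\alpha_j)=\sum_jm(z_j,\alpha'_j)$. So the cells and their faces form a polytopal complex. Every polytopal complex can be refined to a triangulation without new vertices, for example by pulling \citep{DRS}. Choose such a triangulation, and number its vertices $p_1(m),p_2(m),\dots$. Label each maximal simplex with a response whose cell contains it.

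The \emph{type} $\kappa(m)$ consists of the following combinatorial data:
\begin{itemize}
\item the index sets of the maximal simplices, together with their labels;
\item for each index $i$, the set of facets of $\Z$ that contain $p_i(m)$.
\end{itemize}
There are at most $N$ vertices, so there are finitely many types.

For a type $\kappa$, let $\Lambda_\kappa$ be the set of pairs $(i,\alpha)$ such that $i$ is a vertex of a maximal simplex labeled $\alpha$. If $m$ has type $\kappa$ and $(i,\alpha)\in\Lambda_\kappa$, then $p_i(m)$ is a vertex of $P_\alpha(m)$. Hence
\begin{equation}\label{eq:vertex}
|\Lambda_\kappa|\le N,\qquad U(p_i(m),\alpha)\le U^*(m).
\end{equation}

The signal set $S$ contains a \emph{plain signal} $a$ for each action, with forecast $a$. It also contains an \emph{audit signal} $(\kappa,i,\alpha,j)$, with forecast $\alpha_j$, for each type $\kappa$, each $(i,\alpha)\in\Lambda_\kappa$ and each $j\le k$. Given a report $m$ of type $\kappa$, the strategy $\sigma(m)$ is as follows.
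\begin{itemize}
\item \emph{Audit.} Select each pair $(i,\alpha)\in\Lambda_\kappa$ with probability $\theta/N$. Execute the plan $p_i(m)$. If component $j$ is drawn, send $(\kappa,i,\alpha,j)$.
\item \emph{Exploit.} With the remaining probability, which is at least $1-\theta$, take a pair $(z,\alpha)$ that attains $U^*(m)$. Execute $z$. If component $j$ is drawn, send the plain signal $\alpha_j$.
\end{itemize}
This strategy is a mixture of plans, so it satisfies the constraint $\C$. Every forecast is a best response under $m$. So $\sigma$ is a direct rule, and it does not depend on $v$.

\subsection{Averaged Reports Cover the Plan Space}

\begin{lemma}\label{lem:onto}
A continuous map $h:\Z\to\Z$ that maps every facet of $\Z$ into itself is onto.
\end{lemma}

\begin{proof}
Fix $c\in\Z$, and let $\Pi$ be the Euclidean projection onto $\Z$. By Brouwer's theorem, some $z\in\Z$ satisfies $z=\Pi(z+c-h(z))$. Put $\nu=c-h(z)$. The projection condition says that $z$ maximizes $\langle\nu,\cdot\rangle$ over $\Z$. The maximizers form a face, which is either $\Z$ or an intersection of facets. So $h(z)$ is a maximizer too. Hence $\|\nu\|^2=\langle\nu,c\rangle-\langle\nu,h(z)\rangle\le0$, and $h(z)=c$.
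\end{proof}

The next lemma is the key step. It holds however widely the reports vary.

\begin{lemma}\label{lem:average}
Let $m$ be a random report whose type is always $\kappa$. Put $\bar p_i=\E[p_i(m)]$ and $\eta=\max_{(i,\alpha)\in\Lambda_\kappa}r(\bar p_i,\alpha)$. If $W$ is $g$-inducible, then
\[
\E[U^*(m)]\ge W-2\eta/g.
\]
\end{lemma}

\begin{proof}
If $\eta\ge g$, the right side is at most $-1$ and there is nothing to prove. Assume $\eta<g$.

Fix one report $m_0$ of type $\kappa$. Let $h:\Z\to\Z$ be the continuous map that is affine on each simplex of the triangulation of $m_0$ and sends $p_i(m_0)$ to $\bar p_i$. Suppose that $z$ lies in a facet of $\Z$. Then every vertex $p_i(m_0)$ with a positive barycentric coordinate at $z$ lies in that facet. By the definition of a type, so does $p_i(m)$ for every $m$ of type $\kappa$. By convexity, so do $\bar p_i$ and $h(z)$. Lemma~\ref{lem:onto} shows that $h$ is onto.

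Take $\gamma\in(\eta/g,1]$ and consider the plan $z(\gamma)$ from \eqref{eq:margin}. It is the image of a point in some maximal simplex. Let $\alpha$ be the label of that simplex. Then
\[
z(\gamma)=\sum_i\lambda_i\bar p_i
\]
for a probability vector $\lambda$ supported on indices with $(i,\alpha)\in\Lambda_\kappa$. By convexity,
\[
r(z(\gamma),\alpha)\le\sum_i\lambda_i\,r(\bar p_i,\alpha)\le\eta<\gamma g.
\]
By \eqref{eq:margin}, this forces $\alpha_j\in I_j$ for every $j$. Using \eqref{eq:margin} again, and then \eqref{eq:vertex}, we get
\[
W-2\gamma\le F(z(\gamma))\le U(z(\gamma),\alpha)=\sum_i\lambda_i\,\E[U(p_i(m),\alpha)]\le\E[U^*(m)].
\]
Let $\gamma\downarrow\eta/g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Theorem~\ref{thm:reduction} to the rule $\sigma$. Let $T_\kappa$ be the expected number of rounds in which $m^t$ has type $\kappa$, so that $\sum_\kappa T_\kappa=T$. Ignore types with $T_\kappa=0$. For the others, consider the law of $m^t$ in a uniformly random round $t$, conditioned on its type being $\kappa$. Let $\bar p^{\,\kappa}_i$ and $\eta_\kappa$ be the quantities of Lemma~\ref{lem:average} for this law.

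Given a report $m^t$ of type $\kappa$, each pair in $\Lambda_\kappa$ is audited with probability $\theta/N$. Therefore
\[
Z_{(\kappa,i,\alpha,j)}=\frac\theta N\,T_\kappa\,(\bar p^{\,\kappa}_i)_j,
\qquad
\sum_jr\big(Z_{(\kappa,i,\alpha,j)},\alpha_j\big)=\frac\theta N\,T_\kappa\,r(\bar p^{\,\kappa}_i,\alpha).
\]
All terms in \eqref{eq:truth} are nonnegative. Keeping one maximizing pair $(i,\alpha)$ for each type gives
\[
\frac\theta N\sum_\kappa T_\kappa\eta_\kappa\le R+\Delta.
\]
By Lemma~\ref{lem:average},
\[
\E\sum_tU^*(m^t)\ \ge\ \sum_\kappa T_\kappa\Big(W-\frac{2\eta_\kappa}{g}\Big)\ \ge\ TW-\frac{2N}{g\,\theta}(R+\Delta).
\]
The principal exploits with probability at least $1-\theta$, and utilities lie in $[-1,1]$. So $\E[u(x^t,\phi(s^t))\mid m^t]\ge U^*(m^t)-2\theta$. Sum over $t$, apply \eqref{eq:obey}, and divide by $T$. \qed

\paragraph{The extra signals do not slow down standard learners.}
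Regret bounds usually grow with $|S|$, so we check that the theorem has content. Suppose the agent observes $x^t$ and runs a separate copy of anytime Hedge \citep{CBL} for each signal. If signal $s$ is sent $T_s$ times, his regret is $O(\sqrt{\log|A|})\cdot\E\sum_s\sqrt{T_s}$. Audits occupy at most $\theta T$ rounds in expectation. By the Cauchy--Schwarz and Jensen inequalities,
\[
\E\sum_s\sqrt{T_s}\le\sqrt{|A|T}+\sqrt{|S|\theta T}.
\]
For $\theta=T^{-1/4}$ the second term is of lower order. The agent's regret bound is then asymptotically the one he has with $|A|$ signals, and the principal earns $\Ulow-O(T^{-1/4})$. Appendix~\ref{app:count} shows that $|S|$ can be taken singly exponential.

\section{Generalized Principal-Agent Problems with Unknown Regret}\label{sec:known}

We return to arbitrary compact convex $\X$ and $\C$, and now let the principal know $v$. She can then set her margin by counting how often the agent disobeys.

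\begin{theorem}\label{thm:known}
Let $W$ be $g$-inducible. A principal who knows $v$ and has action feedback has a strategy with $k\le|A|$ signals such that, for every $R$ and every agent with contextual regret at most $R$,
\[
\Util\ge W-4\sqrt{\frac{2R}{gT}}-\frac4T.
\]
\end{theorem}

\begin{proof}
The signal is the component that is drawn. Call round $t$ \emph{disobedient} if $a^t\notin I_{s^t}$, and let $Q_t$ count the disobedient rounds up to $t$. In round $t$, execute $z(\gamma_t)$ with $\gamma_t=Q_{t-1}/T$.

Consider the deviation $\psi(j)=b_j$. By \eqref{eq:margin}, its gain is nonnegative in every round. In a disobedient round its gain is at least $\gamma_tg$, because $x^t$ is $z_j(\gamma_t)$ divided by a probability. Hence
\[
R\ \ge\ \frac g{2T}\,\E[Q_T(Q_T-1)].
\]
Jensen's inequality gives $\E Q_T\le1+\sqrt{2RT/g}$.

In every round, $u(x^t,a^t)\ge\min_{a\in I_{s^t}}u(x^t,a)-2\cdot\one[t\text{ is disobedient}]$. Given the past, the first term has expectation $F(z(\gamma_t))\ge W-2\gamma_t$. Since $\sum_t\gamma_t\le Q_T$, we conclude that $T\cdot\Util\ge TW-4\,\E Q_T$.
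\end{proof}

The square root is optimal by Result 2 of \citet{LC}. For polytopes, their bound for no-swap-regret agents also holds without non-degeneracy. This follows from standard linear programming sensitivity (compare \citealp{DSS,Hartline}), and we record it for completeness.

\begin{proposition}\label{prop:swap}
Let $\X$ and $\C$ be polytopes. There is a constant $\lambda$, depending on the problem, such that $\Util\le U^*+\lambda R/T$ for every strategy and every agent with contextual swap regret at most $R$.
\end{proposition}

\begin{proof}
Let $z_a=\frac1T\E\sum_t\one[a^t=a]\,x^t$. These vectors lie in the cone over $\X$, and their sum lies in $\C$. Moreover, $\Util=\sum_au(z_a,a)$ and $\sum_ar(z_a,a)\le R/T$. Maximizing $\sum_au(z_a,a)$ under these constraints is a bounded linear program. Its value is a concave piecewise linear function of $R/T\ge0$, and equals $U^*$ at $0$.
\end{proof}

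\section{Limits for an Uninformed Principal}\label{sec:limits}

All problems in this section are unconstrained, with $A=\{a,b\}$ and $v(\cdot,a)=0$. The lower bounds hold even under strategy feedback. The agent observes $x^t$ after each round. Fix an algorithm $\mathcal A_0$ whose contextual regret, over any horizon up to $T$ and against every strategy, is at most $R_0$. Anytime Hedge gives $R_0=O(\sqrt{|S|T})$.

On the cube $\X=[0,1]^n$, define for each vertex $w$
\[
v_w(x,b)=\frac1n\Big(\frac14-\|x-w\|_1\Big),\qquad K_w=\Big\{x\in\X:\|x-w\|_1<\frac14\Big\}.
\]
The function $v_w(\cdot,b)$ is affine on the cube, is at most $\frac1{4n}$, and is positive exactly on $K_w$. The caps $K_w$ are disjoint. If $u(\cdot,b)=1$, then $\Ulow=U^*=1$ under $v_w$, and this value is $\frac1{4n}$-inducible.

\subsection{The Regret Bound and the Constant}

Let $u(x,a)=-x_1$ and $u(x,b)=1$. Besides the utilities $v_w$, consider the utility $v_\circ$ with $v_\circ(\cdot,b)=-1$. Under $v_\circ$, the value $\Ulow=U^*=0$ is $1$-inducible, and always playing $a$ has zero regret. The \emph{loss} of a strategy is $\Ulow-\Util$.

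\begin{proposition}\label{prop:tradeoff}
Fix a strategy that does not depend on $v$. Let $\ell$ be its loss under $v_\circ$ against the agent who always plays $a$. For every $R\ge2R_0+1$, there are a vertex $w$ and an algorithm for $v_w$, with contextual regret at most $R$ against every strategy, against which the loss is at least
\[
\min\Big\{\frac12,\ \frac{n2^nR}{6\,\ell\,T}\Big\}.
\]
In particular, one of the two losses is at least $\min\big\{\frac12,\sqrt{n2^nR/(6T)}\big\}$.
\end{proposition}

\begin{proof}
Against the agent who always plays $a$, we have $\E\sum_tx^t_1=\ell T$. There are $2^{n-1}$ caps with $w_1=1$, and $x_1>\frac34$ on each. So one of them, $K_w$, receives at most $L=3\ell T/2^n$ visits in expectation.

Put $p=\min\{1,nR/L\}$, with $p=1$ if $L=0$. With probability $1-p$, the agent runs $\mathcal A_0$ from the start. With probability $p$, he plays $a$ until $K_w$ has been visited more than $2L$ times, and then runs $\mathcal A_0$. Before he switches, a deviation gains at most $\frac1{4n}$ per visit to $K_w$ and nothing elsewhere. So against every strategy his regret is at most
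\[
p\,\frac{2L+1}{4n}+R_0\le\frac R2+\frac14+R_0\le R.
\]
Against the given strategy, Markov's inequality shows that he plays $a$ throughout with probability at least $p/2$. The principal then earns at most $0$, and she never earns more than $1$. Her loss is therefore at least $p/2$.
\end{proof}

The first bound has the same form as the trade-off in Theorem~\ref{thm:main}, with $\ell$ in the role of $\theta$. It rules out adaptation to $R$. For example, a strategy with loss $O(T^{-1/4})$ against zero-regret agents loses $\frac12$ against some agent with regret $O(T^{3/4})$.

The second bound nearly matches our constant. Here a cell is the cube cut by a halfspace, so it has at most $2^n+n2^{n-1}$ vertices, and $N\le(n+2)2^n$. For $R\ge\Delta$ and $g=\frac1{4n}$, Corollary~\ref{cor:main} gives loss $O(n2^{n/2}\sqrt{R/T})$. This is within a factor $O(\sqrt n)$ of the lower bound. By Theorem~\ref{thm:known}, a principal who knows $v$ loses only $O(\sqrt{nR/T})$.

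\subsection{The Number of Signals}

\begin{proposition}\label{prop:signals}
Let $u(\cdot,a)=0$ and $u(\cdot,b)=1$, and let $S$ be finite. All the agent utilities below have $\Ulow=U^*=1$ and no weakly dominated action.
\begin{itemize}
\item[(a)] Suppose $\X$ has more than $|S|$ extreme points. There are $|S|+1$ utilities with the following property. For every $T$ and every strategy independent of $v$, under one of these utilities the agent who always plays $a$ has contextual regret at most $0$ against that strategy. The principal then earns $0$.
\item[(b)] Suppose $\X=[0,1]^n$. For every strategy independent of $v$, there are a vertex $w$ and an algorithm for $v_w$, with contextual regret at most $R_0+1$ against every strategy, such that $\Util\le|S|(1+\log_3T)\,2^{-n}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Take $|S|+1$ extreme points $c_i$ and disjoint open balls $B_i$ around them. The convex hull of $\X\setminus B_i$ is compact and does not contain $c_i$. So there is an affine function $v_i(\cdot,b)$, with values in $[-1,1]$ on $\X$, that is positive at $c_i$ and negative on $\X\setminus B_i$.

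Run the strategy against the agent who always plays $a$, and define $Z_s$ as in Theorem~\ref{thm:reduction}. Each nonzero $Z_s$ is a positive multiple of a point of $\X$. There are at most $|S|$ such points, so some $B_i$ contains none of them. Then $v_i(Z_s,b)\le0$ for every $s$, and no deviation gains under $v_i$.

(b) Say that $w$ is \emph{exposed} once, for some signal, the average of the decisions made so far with that signal lies in $K_w$. The agent with utility $v_w$ plays $a$ until $w$ is exposed, and then runs $\mathcal A_0$. No deviation has gained anything before the exposing round, and that round adds at most $1$. So his regret is at most $R_0+1$.

Run the strategy against the agent who always plays $a$. Suppose the average for one signal lies in $K_w$ after $c$ uses and in a different cap $K_{w'}$ after $c'>c$ uses. Look at a coordinate in which the vertices differ; by symmetry, say $w_i=0$ and $w'_i=1$. Then $\frac34c'<\frac14c+(c'-c)$, so $c'>3c$. Thus each signal exposes at most $1+\log_3T$ vertices on each path. Some $w$ is therefore exposed with probability at most $|S|(1+\log_3T)2^{-n}$. Against the agent with that $w$, the principal earns $0$ unless $w$ is exposed.
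\end{proof}

Part (a) shows that Theorem~\ref{thm:main}, as stated, is false for every decision space that is not a polytope. It also shows that $|A|$ signals are not enough in general. Part (b) concerns algorithms that have low regret against all strategies. Even against these, exponentially many signals are needed unless $T$ is doubly exponential in $n$.

\section{Applications to Specific Principal-Agent Problems}\label{sec:applications}

\subsection{Bayesian Persuasion}

In Bayesian persuasion \citep{KG}, a decision is a posterior in $\X=\Delta(\Omega)$, and $\C=\{\mu_0\}$ consists of the prior. Plans are signaling schemes with $|A|$ messages. A cell is described by at most $|A|(|\Omega|+|A|)$ inequalities, so $N\le|A|^{|A|}2^{|A|(|\Omega|+|A|)}$. If $p_0=\min_\omega\mu_0(\omega)>0$, then $\dist\ge p_0$ and $\diam\le2$ in the $\ell_1$ norm. Lemma~\ref{lem:inducible} and Corollary~\ref{cor:main} give the following.

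\begin{corollary}
For every prior and every receiver utility, a sender who knows only $R$ about the receiver can guarantee $\Ulow-O(\sqrt{(R+\Delta)/T})$. If $p_0>0$ and the receiver has a gap of at least $G$, known to the sender, she can guarantee
\[
U^*-6\sqrt{\frac{3N|A|}{Gp_0}\cdot\frac{R+\Delta}T}.
\]
\end{corollary}

So the sender approaches her commitment payoff without commitment power and without knowing the receiver's preferences.

\subsection{Stackelberg Games}

For a leader with $D$ actions, $\X$ is a simplex, and \eqref{eq:N} gives $N\le|A|\binom{D+|A|-1}{|A|}$. This is polynomial when either player has a bounded number of actions.

\begin{corollary}
Suppose the follower has unknown payoffs with a gap of at least $G$, and contextual regret at most $R$. A leader who knows $G$ and $R$ and can send signals can guarantee $U^*-6\sqrt{N(R+\Delta)/(GT)}$.
\end{corollary}

Under strategy feedback, Theorem~\ref{thm:main} also covers a follower whose private type is drawn independently in each round from a known distribution on a finite set $\Theta$. Regard his action as an element of $A^\Theta$, and average both utilities over types. Contextual regret with the pair (signal, type) as context is then contextual regret in the new game. This game typically has dominated actions, which the theorem allows.

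\subsection{Contract Design}

With $n$ outcomes and payments bounded by $P$, the decision space is the cube $[0,P]^n$. Suppose the principal knows the outcome distributions, and hence $u$, but not the agent's costs. After rescaling utilities to $[-1,1]$, Corollary~\ref{cor:main} gives her $\Ulow-O(\sqrt{(R+\Delta)/T})$. She must observe the agent's strategies or past actions, although she need not be able to contract on them. Our proof does not cover a principal who sees only outcomes.

\section{Discussion}\label{sec:discussion}

On polytopes, the principal attains the optimal rate $\sqrt{R/T}$ as soon as she knows either the agent's utility or a bound on his regret. Under the assumptions of Lin and Chen, Proposition~\ref{prop:swap} adds that knowing the utility of a no-swap-regret agent is worth at most $O(\sqrt{(R+\Delta)/T})$ per round.

Several questions remain. For a curved decision space, no finite signal set serves all utilities. We do not know whether a signal set chosen according to the gap $G$ restores the rate. Against algorithms with low regret for all strategies, Proposition~\ref{prop:signals} leaves open whether $|A|$ signals give the rate with a doubly exponential constant. Under action feedback, our bound does not improve when $R$ falls below $\sqrt T$. Finally, the audit enumerates vertices and is inefficient in high dimension. It would be useful to find natural conditions under which a polynomial audit exists.

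\begin{thebibliography}{99}\small

\bibitem[Awerbuch and Kleinberg(2008)]{AK}
B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{Journal of Computer and System Sciences}, 74(1), 2008.

\bibitem[Blackwell(1956)]{Blackwell}
D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics}, 6(1), 1956.

\bibitem[Br\^anzei et~al.(2024)]{Branzei}
S.~Br\^anzei, M.~Hajiaghayi, R.~Phillips, S.~Shin, and K.~Wang. Dueling over dessert, mastering the art of repeated cake cutting. In \emph{NeurIPS}, 2024.

\bibitem[Brown et~al.(2023)]{BSV}
W.~Brown, J.~Schneider, and K.~Vodrahalli. Is learning in games good for the learners? In \emph{NeurIPS}, 2023. arXiv:2305.19496.

\bibitem[Camara et~al.(2020)]{Camara}
M.~Camara, J.~Hartline, and A.~Johnsen. Mechanisms for a no-regret agent: Beyond the common prior. In \emph{FOCS}, 2020.

\bibitem[Cesa-Bianchi and Lugosi(2006)]{CBL}
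N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem[Collina et~al.(2024)]{Collina}
N.~Collina, A.~Roth, and H.~Shao. Efficient prior-free mechanisms for no-regret agents. In \emph{EC}, 2024.

\bibitem[De~Loera et~al.(2010)]{DRS}
J.~De~Loera, J.~Rambau, and F.~Santos. \emph{Triangulations: Structures for Algorithms and Applications}. Springer, 2010.

\bibitem[Deng et~al.(2019)]{DSS}
Y.~Deng, J.~Schneider, and B.~Sivan. Strategizing against no-regret learners. In \emph{NeurIPS}, 2019.

\bibitem[Gan et~al.(2023)]{Gan}
J.~Gan, M.~Han, J.~Wu, and H.~Xu. Robust Stackelberg equilibria. In \emph{EC}, 2023.

\bibitem[Guruganesh et~al.(2024)]{Contract}
G.~Guruganesh, Y.~Kolumbus, J.~Schneider, I.~Talgam-Cohen, E.-V.~Vlatakis-Gkaragkounis, J.~Wang, and S.~M.~Weinberg. Contracting with a learning agent. In \emph{NeurIPS}, 2024.

\bibitem[Haghtalab et~al.(2023)]{HPY}
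N.~Haghtalab, C.~Podimata, and K.~Yang. Calibrated Stackelberg games: Learning optimal commitments against calibrated agents. In \emph{NeurIPS}, 2023.

\bibitem[Handina et~al.(2026)]{Handina}
T.~Handina, T.~Li, K.~Panaganti, E.~Mazumdar, and A.~Wierman. Leveraging machine-learned advice in strategic interactions with no-regret learners. In \emph{AISTATS}, 2026. arXiv:2606.10261.

\bibitem[Hartline(2026)]{Hartline}
J.~Hartline. The economics of no-regret learning algorithms. arXiv:2601.22079, 2026.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
E.~Kamenica and M.~Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 101(6), 2011.

\bibitem[Letchford et~al.(2009)]{Letchford}
J.~Letchford, V.~Conitzer, and K.~Munagala. Learning and approximating the optimal strategy to commit to. In \emph{SAGT}, 2009.

\bibitem[Lin and Chen(2025)]{LC}
T.~Lin and Y.~Chen. Generalized principal-agent problem with a learning agent. In \emph{ICLR}, 2025. Full version: arXiv:2402.09721.

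\bibitem[Mansour et~al.(2022)]{MMSS}
Y.~Mansour, M.~Mohri, J.~Schneider, and B.~Sivan. Strategizing against learners in Bayesian games. In \emph{COLT}, 2022.

\bibitem[Novikoff(1962)]{Novikoff}
A.~Novikoff. On convergence proofs on perceptrons. In \emph{Symposium on the Mathematical Theory of Automata}, 1962.

\bibitem[Peng et~al.(2019)]{Peng}
B.~Peng, W.~Shen, P.~Tang, and S.~Zuo. Learning optimal strategies to commit to. In \emph{AAAI}, 2019.

\bibitem[Pollack and Roy(1993)]{PR}
R.~Pollack and M.-F.~Roy. On the number of cells defined by a set of polynomials. \emph{Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I}, 316, 1993.

\bibitem[Vovk et~al.(2005)]{VTS}
V.~Vovk, A.~Takemura, and G.~Shafer. Defensive forecasting. In \emph{AISTATS}, 2005.

\bibitem[Yorulmaz and Ba\c{s}ar(2026)]{YB}
A.~E.~Yorulmaz and T.~Ba\c{s}ar. Learning and steering in incomplete-information games. arXiv:2611.07589, 2026.

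\bibitem[Zhang et~al.(2026)]{ZLCS}
B.~H.~Zhang, T.~Lin, Y.~Chen, and T.~Sandholm. Learning a game by paying the agents. In \emph{ICLR}, 2026. arXiv:2503.01976.

\bibitem[Zhang et~al.(2025)]{ZMM}
Y.~Zhang, Y.-A.~Ma, and E.~Mazumdar. Learning to steer learners in games. In \emph{ICML}, 2025. arXiv:2502.20770.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:inducible}}\label{app:inducible}

\paragraph{Part (a).}
We first choose the actions $b_j$. In the constrained case, let $b_1,\dots,b_k$ list all actions. In the unconstrained case, $\Ulow=\sup_x\min_{a\in\BR_v(x)}u(x,a)$. Finitely many best-response regions cover $\X$, so this supremum equals the supremum over the region of some action. Call that action $b_1$. In both cases let
\[
\K=\{z\in\Z:b_j\in\BR_v(z_j)\text{ for all }j\},\qquad
I_j=\{a:r(z_j,a)=0\text{ for all }z\in\K\}.
\]
The set $\K$ is nonempty, compact and convex. On $\K$, the function $r(z_j,a)=v(z_j,b_j)-v(z_j,a)$ is linear and nonnegative.

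For each pair $(j,a)$ with $a\notin I_j$, choose a plan in $\K$ with $r(z_j,a)>0$. Let $y$ be the average of these plans, or any plan in $\K$ if there are no such pairs. Let $z^*$ maximize $F$ over $\K$. Then (i) holds, and (ii) holds for some $g>0$. It remains to show that $F(z^*)\ge\Ulow$.

In the unconstrained case, $I_1\subseteq\BR_v(x)$ for every $x\in\K$. So $F(x)\ge\min_{a\in\BR_v(x)}u(x,a)$ on $\K$, and the choice of $b_1$ gives the claim.

In the constrained case, take any strategy $\{(\pi_s,x_s)\}$, with all $\pi_s>0$. Assign each signal $s$ to an index $j(s)$ with $b_{j(s)}\in\BR_v(x_s)$. Put $z_j=\sum_{s:j(s)=j}\pi_sx_s$, so that $z\in\K$. For $a\in I_j$,
\[
0=r(z_j,a)=\sum_{s:j(s)=j}\pi_s\,r(x_s,a).
\]
Hence $I_{j(s)}\subseteq\BR_v(x_s)$ for every $s$, and
\[
\sum_s\pi_s\min_{a\in\BR_v(x_s)}u(x_s,a)\le\sum_s\pi_s\min_{a\in I_{j(s)}}u(x_s,a)\le F(z)\le F(z^*).
\]
Taking the supremum over strategies gives the claim.

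\paragraph{Part (b).}
Let $x^a$ be a decision at which action $a$ beats every other action by $G$. We take $I_j=\{b_j\}$.

In the unconstrained case, let $(z^*,b_1)$ attain $U^*$, and put $y=x^{b_1}$.

In the constrained case, let $b_1,\dots,b_k$ list all actions. Merging the signals of a strategy according to the action that they induce gives a plan in $\K$ with the same payoff. So a maximizer $z^*$ of $F$ over $\K$ has $F(z^*)=U^*$. To construct $y$, fix $c\in\C$ and put
\[
\bar x=\frac1{|A|}\sum_ax^a,\qquad
\beta=\frac{\dist}{\dist+\diam},\qquad
x'=c+\frac\beta{1-\beta}(c-\bar x).
\]
The point $x'$ is within distance $\dist$ of $c$, so $x'\in\X$. Also $\beta\bar x+(1-\beta)x'=c$. Let $y_j=\frac\beta{|A|}x^{b_j}$, and add $(1-\beta)x'$ to one component $j$ with $b_j\in\BR_v(x')$. Then $y\in\K$, and $r(y_j,a)\ge\beta G/|A|$ for every $a\ne b_j$.

In both cases $U^*$ is $g$-inducible with the stated $g$. Inducible values are at most $\Ulow$, and $\Ulow\le U^*$. Hence $\Ulow=U^*$. \qed

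\section{The Size of the Signal Set}\label{app:count}

Theorem~\ref{thm:main} uses only that $S$ is finite. Here we show that, for $q\ge1$, one can take
\[
|S|\le(f+k|A|)^{O(qD|A|)}.
\]
Identify the affine hull of $\Z$ with $\reals^q$. List the $f$ facet inequalities of $\Z$, the affine functions $m(z_j,a)-m(z_j,a')$, and the constant function $1$. Consider the determinants of all $(q+1)$-tuples of coefficient vectors from this list.

By Cramer's rule, the signs of these determinants tell us which $q$-tuples of functions vanish at a unique point. They also give the sign of every listed function at that point. So they determine the vertices of every cell, named by their sign vectors, and the face lattice of the complex. Order the vertices lexicographically by sign vector, use the pulling triangulation for this order, and label each maximal simplex with the first admissible response. The type is then a function of the signs of the determinants.

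There are at most $(f+k|A|^2+1)^{q+1}$ determinants. Each is a polynomial of degree at most $q+1$ in the $D|A|$ entries of $m$. Any $J$ real polynomials of degree at most $d$ in $l$ variables have at most $(O(Jd))^l$ sign patterns \citep{PR}. This bounds the number of types. Each type contributes at most $kN$ audit signals, and \eqref{eq:N} completes the estimate.

\end{document}
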